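\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dq}{\Delta_q}
\newcommand{\du}{\delta\!u}
\newcommand{\dt}{\delta\!\theta}
\newcommand{\dom}{\delta\!\omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The inviscid Boussinesq system with bounded vorticity]{A short proof of global well-posedness for the inviscid Boussinesq system with bounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Danchin and Paicu on the two-dimensional inviscid Boussinesq system with thermal diffusion: finite energy data with vorticity in $L^r\cap L^\infty$ and temperature in $B^{-1}_{\infty,1}$ generate a unique global solution. Measuring the convection term in $L^3$ turns the main a priori estimate into the inequality $A\leq KA^{5/6}$. The proof needs no paradifferential calculus, no Calder\'on--Zygmund theory and no earlier global existence theorem. We also show that the $L^r$ assumption on the vorticity may be dropped.
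\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Yudovich \cite{Yudo}, the two-dimensional Euler equations are globally well-posed for data with bounded vorticity. This paper deals with the corresponding statement for the \emph{Boussinesq system} in $\R^2$:
\begin{equation}\tag{$B_{\kappa,\nu}$}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=0,\\
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\Pi=\theta\,e_2,\qquad e_2=(0,1),\\
\Div u=0.
\end{cases}
\end{equation}
The unknowns are the temperature $\theta$, the velocity $u$ and the pressure $\Pi$. The diffusivity $\kappa>0$ is fixed throughout, and we are interested in the inviscid case $\nu=0$.

Global well-posedness for $(B_{\kappa,0})$ was obtained by D.~Chae \cite{Chae} for smooth data, and by T.~Hmidi and S.~Keraani \cite{HK} for velocities in critical Besov spaces. Such velocities are Lipschitz. To reach Yudovich's class, one has to control the vorticity $\omega=\curl u:=\partial_1u_2-\partial_2u_1$ directly from the equation
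$$
\partial_t\omega+u\cdot\nabla\omega=\partial_1\theta,
$$
which calls for a bound on $\nabla\theta$ in $L^1_{loc}(\R_+;L^\infty)$. The free heat flow has this property when $\theta_0$ lies in the Besov space $B^{-1}_{\infty,1}$. R.~Danchin and M.~Paicu proved that this condition is also sufficient for the nonlinear problem.

\begin{theorem}[{\cite[Theorem 1]{DP}}]\label{th:1}
Let $r\in[2,\infty)$. Consider $\theta_0\in L^2\cap B^{-1}_{\infty,1}$ and a divergence-free field $u_0\in L^2$ with vorticity $\omega_0\in L^r\cap L^\infty$. Then $(B_{\kappa,0})$ has exactly one global solution $(\theta,u)$ with data $(\theta_0,u_0)$ such that
\begin{equation}\label{eq:class}
\begin{gathered}
\theta\in\cC(\R_+;L^2\cap B^{-1}_{\infty,1})\cap L^2_{loc}(\R_+;H^1)\cap L^1_{loc}(\R_+;B^1_{\infty,1}),\\
u\in\cC^{0,1}_{loc}(\R_+;L^2),\qquad \omega\in L^\infty_{loc}(\R_+;L^r\cap L^\infty).
\end{gathered}
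\end{equation}
\end{theorem}

The proof in \cite{DP} starts from Chae's global smooth solutions. It estimates $u\cdot\nabla\theta$ in $B^{-1}_{\infty,1}$ by Bony's decomposition, and closes the bounds by Besov interpolation, absorption and Gronwall's lemma. Uniqueness rests on the growth in $p$ of the Calder\'on--Zygmund constant in $L^p$.

Later, A.~Huang \cite{Huang} treated polygonal domains, for smoother temperatures and by a vanishing viscosity method. D.~Zhou and Z.~Li \cite{ZL} gave a short argument in smooth bounded domains, which is the closest to ours. They too measure $u\cdot\nabla\theta$ in a Lebesgue space and interpolate. However, they use maximal regularity for the heat equation, an $L^2$ bound on the vorticity and a positive amount of smoothness for $\theta_0$, so that their argument does not reach the data of Theorem~\ref{th:1}. The recent study of the inviscid limit by S.~Li \cite{Li} takes the bound on $\nabla\theta$ from \cite{DP}.

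Our purpose is to give an elementary proof of Theorem~\ref{th:1}. It comes from the following observation. Let $A$ be the natural bound for $\|\omega\|_{L^\infty}$, namely $\|\omega_0\|_{L^\infty}+\int_0^t\|\nabla\theta\|_{L^\infty}\,d\tau$. Interpolating with the energy, $u$ has size $A^{1/2}$ in $L^\infty$ and $\nabla\theta$ has size $A^{1/3}$ in $L^3$. So $u\cdot\nabla\theta$ has size $A^{5/6}$ in $L^3$. Since $L^3$ is embedded in $B^{-1}_{\infty,1}$, the heat equation returns $A\lesssim1+A^{5/6}$, and $A$ is bounded. This computation is unaffected by viscosity. The approximate solutions can therefore be obtained by Picard iteration, and Chae's theorem is not needed.

For uniqueness, we apply Yudovich's energy method to the rotational form of the velocity equation, and split the velocity by means of the heat semigroup. Cutting the velocity at a large frequency is a known device, see M.~Vishik \cite{Vishik} and E.~Cozzi and J.~Kelliher \cite{CK}. In the rotational form no derivative falls on the rough part, so that singular integrals do not appear. For the Euler equations, a different, Lagrangian, way to avoid Calder\'on--Zygmund theory is given in \cite{CS}.

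\begin{remark}
We keep from \cite{DP} the reduction to a bound on $\nabla\theta$, the energy estimates, the smoothing estimate for the heat equation and Inequality \eqref{eq:GN} below. All of them are proved here. Dyadic blocks enter only in the linear Lemma~\ref{l:heat}, because the statement is written in terms of Besov spaces.
\end{remark}

\begin{remark}
The exponent $3$ may be replaced by any $p\in(2,4)$. The condition $p>2$ gives $L^p\hookrightarrow B^{-1}_{\infty,1}$, and $p<4$ makes the resulting power $\frac32-\frac2p$ of $A$ smaller than $1$.
\end{remark}

Theorem~\ref{th:1} is proved in Section~\ref{s:1}. The other two sections are not needed for that proof: Section~\ref{s:2} covers the case $r=\infty$, and Section~\ref{s:3} records two by-products. Three standard lemmas are proved in the appendix.

\section{Proof of Theorem \ref{th:1}}\label{s:1}

We write $L^a_T(X):=L^a(0,T;X)$ and $v^\perp:=(-v_2,v_1)$, and denote by $\cP$ the orthogonal projector of $L^2$ onto divergence-free fields. Let $(\dq)_{q\geq-1}$ be the usual nonhomogeneous dyadic blocks (see \cite[Chap.~2]{BCD}), so that
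$$
\|g\|_{B^s_{\infty,1}}=\sum_{q\geq-1}2^{qs}\|\dq g\|_{L^\infty}
\qquad\text{and}\qquad
\|\nabla g\|_{L^\infty}\leq C\|g\|_{B^1_{\infty,1}}.
$$
The heat semigroup is a convolution with a probability density, so it does not increase Lebesgue or Besov norms. By Young's inequality,
\begin{equation}\label{eq:kernel}
\|\nabla^ke^{\lambda\Delta}g\|_{L^\infty}\leq C_k\lambda^{-\frac k2-\frac1p}\|g\|_{L^p}\qquad(\lambda>0,\ 1\leq p\leq\infty).
\end{equation}
We shall use two linear facts.

\begin{lemma}\label{l:heat}
If $\theta_0\in B^{-1}_{\infty,1}$ and $f\in L^1_T(L^3)$, then
\begin{equation}\label{eq:duhamel}
\theta(t):=e^{\kappa t\Delta}\theta_0+\int_0^te^{\kappa(t-\tau)\Delta}f(\tau)\,d\tau
\end{equation}
belongs to $\cC([0,T];B^{-1}_{\infty,1})$, and
$$
\|\theta\|_{L^1_T(B^1_{\infty,1})}\leq C(\kappa^{-1}+T)\bigl(\|\theta_0\|_{B^{-1}_{\infty,1}}+\|f\|_{L^1_T(L^3)}\bigr).
$$
\end{lemma}

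\begin{lemma}\label{l:split}
Let $v\in L^2$ be divergence-free, with $\omega=\curl v\in L^\infty$. Then
\begin{align}
\|v-e^{\lambda\Delta}v\|_{L^\infty}&\leq C\lambda^{\frac12}\|\omega\|_{L^\infty}&&(\lambda>0),\label{eq:high}\\
\|\nabla e^{\lambda\Delta}v\|_{L^\infty}&\leq C\bigl(\|v\|_{L^2}+|\log\lambda|\,\|\omega\|_{L^\infty}\bigr)&&(0<\lambda\leq1),\label{eq:low}\\
\|v\|_{L^\infty}&\leq C\|v\|_{L^2}^{\frac12}\|\omega\|_{L^\infty}^{\frac12}.\label{eq:GN}
\end{align}
\end{lemma}

Next, smooth vector fields satisfy
\begin{equation}\label{eq:rot}
(\curl w)\,v^\perp=v\cdot\nabla w-\sum_jv_j\nabla w_j.
\end{equation}
In particular $\Div(u\otimes u)=\omega u^\perp+\frac12\nabla|u|^2$ if $\Div u=0$. By mollification, this remains true when $u\in L^2$ and $\omega\in L^\infty$. As the kernel of $\cP$ consists of the gradients that lie in $L^2$, the velocity equation is equivalent to
\begin{equation}\label{eq:velocity}
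\partial_tu-\nu\Delta u=\cP(\theta e_2-\omega u^\perp),
\end{equation}
both for solutions belonging to all Sobolev spaces and, when $\nu=0$, for solutions in the class \eqref{eq:class}.

The proof is organized in five steps.
\begin{enumerate}
\item[1.] Local approximate solutions are constructed by adding viscosity.
\item[2.] We write the basic estimates.
\item[3.] A sublinear inequality yields global bounds, uniformly in the viscosity.
\item[4.] We let the viscosity tend to zero.
\item[5.] We prove uniqueness.
\end{enumerate}

\subsubsection*{First step.}
For $\nu\in(0,1]$, we solve $(B_{\kappa,\nu})$ with data $(e^{\nu\Delta}\theta_0,e^{\nu\Delta}u_0)$. These data belong to every $H^k$, and none of the norms in the hypotheses of the theorem has increased. The system is semilinear parabolic, and Picard iteration gives the following.

\begin{lemma}\label{l:local}
There exist $T^*\in(0,\infty]$ and a solution $(\theta^\nu,u^\nu)$ that belongs to $\cC^1([0,T^*);H^k)$ for all $k$. If $T^*$ is finite, then $\|u^\nu(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$.
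\end{lemma}

We omit the index $\nu$ in the next two steps. We fix $T>0$ and consider times $t<\min(T,T^*)$. The letter $K$ denotes constants that depend only on $\kappa$, $T$ and the norms of the data, and in particular not on $\nu$ or $t$.

\subsubsection*{Second step.}
Multiplying the equations by $\theta$ and by $u$, we get
\begin{equation}\label{eq:energy}
\|\theta(t)\|_{L^2}^2+2\kappa\|\nabla\theta\|_{L^2_t(L^2)}^2\leq\|\theta_0\|_{L^2}^2,
\qquad
\|u(t)\|_{L^2}\leq\|u_0\|_{L^2}+t\|\theta_0\|_{L^2}.
\end{equation}
The vorticity solves $\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=\partial_1\theta$. Multiplying by $|\omega|^{p-2}\omega$, and letting $p\to\infty$ for the endpoint, we get
\begin{equation}\label{eq:vort}
\|\omega(t)\|_{L^p}\leq\|\omega_0\|_{L^p}+\|\nabla\theta\|_{L^1_t(L^p)}\qquad(r\leq p\leq\infty).
\end{equation}

\subsubsection*{Third step.}
Set
$$
A:=1+\|\omega_0\|_{L^\infty}+\|\nabla\theta\|_{L^1_t(L^\infty)},
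$$
which is finite because the solution is smooth on $[0,t]$. By \eqref{eq:vort}, we have $\|\omega\|_{L^\infty}\leq A$ on $[0,t]$. Hence \eqref{eq:GN}, H\"older's inequality and \eqref{eq:energy} give
\begin{equation}\label{eq:interp}
\begin{gathered}
\|u\|_{L^\infty_t(L^\infty)}\leq KA^{\frac12},\\
\|\nabla\theta\|_{L^{3/2}_t(L^3)}\leq\|\nabla\theta\|_{L^2_t(L^2)}^{\frac23}\|\nabla\theta\|_{L^1_t(L^\infty)}^{\frac13}\leq KA^{\frac13}.
\end{gathered}
\end{equation}
Therefore $\|u\cdot\nabla\theta\|_{L^1_t(L^3)}\leq KA^{\frac56}$. Applying Lemma~\ref{l:heat} with $f=-u\cdot\nabla\theta$ and using $A\geq1$, we obtain
\begin{equation}\label{eq:key}
A\leq KA^{\frac56},\qquad\text{that is,}\qquad A\leq K^6.
\end{equation}
Thus $u$ is bounded up to time $\min(T,T^*)$. As $T$ is arbitrary, Lemma~\ref{l:local} shows that $T^*=\infty$. Moreover, $\|\nabla\theta\|_{L^r}\leq\|\nabla\theta\|_{L^2}+\|\nabla\theta\|_{L^\infty}$. So \eqref{eq:energy}--\eqref{eq:key} imply that, for all $T>0$ and uniformly in $\nu$,
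\begin{equation}\label{eq:bounds}
\begin{gathered}
\|\theta^\nu\|_{L^\infty_T(L^2)}+\|\nabla\theta^\nu\|_{L^2_T(L^2)}+\|\nabla\theta^\nu\|_{L^{3/2}_T(L^3)}\leq K,\\
\|u^\nu\|_{L^\infty_T(L^2\cap L^\infty)}+\|\omega^\nu\|_{L^\infty_T(L^r\cap L^\infty)}\leq K.
\end{gathered}
\end{equation}

\subsubsection*{Fourth step.}
By \eqref{eq:bounds}, the right-hand side of \eqref{eq:velocity} is bounded in $L^\infty_T(L^2)$. So, by \eqref{eq:kernel}, for each fixed $\lambda>0$ the fields $e^{\lambda\Delta}u^\nu$ are Lipschitz on $[0,T]\times\R^2$, uniformly in $\nu$. By \eqref{eq:high}, they lie within $K\lambda^{1/2}$ of $u^\nu$ in the uniform norm. Hence the bounded family $(u^\nu)$ is equicontinuous on $[0,T]\times\R^2$.

Ascoli's theorem, weak compactness and a diagonal extraction provide a sequence $\nu\to0$ along which, for every $T$,
$$
\begin{gathered}
u^\nu\to u\ \text{ locally uniformly on }[0,T]\times\R^2,\\
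\theta^\nu\rightharpoonup\theta\ \text{ in }L^2_T(H^1),\qquad
\omega^\nu\overset{*}{\rightharpoonup}\omega=\curl u\ \text{ in }L^\infty((0,T)\times\R^2).
\end{gathered}
$$
The limit satisfies \eqref{eq:bounds}, $\Div u=0$ and $u(0)=u_0$. In each of the products $u^\nu\cdot\nabla\theta^\nu$ and $\omega^\nu(u^\nu)^\perp$, one factor converges locally uniformly and the other one weakly. Both products are bounded in $L^2_T(L^2)$, so they converge weakly in that space to $u\cdot\nabla\theta$ and $\omega u^\perp$.

It follows that $u$ solves \eqref{eq:velocity} with $\nu=0$. Thus $\partial_tu\in L^\infty_T(L^2)$, and $u\in\cC^{0,1}([0,T];L^2)$. The integral operator in \eqref{eq:duhamel} is bounded on $L^2_T(L^2)$, hence weakly continuous. So $\theta$ is given by \eqref{eq:duhamel} with
$$
f=-u\cdot\nabla\theta\in L^2_T(L^2)\cap L^1_T(L^3).
$$
Consequently $\theta$ solves the temperature equation with datum $\theta_0$ and belongs to $\cC([0,T];L^2)$. Lemma~\ref{l:heat} gives $\theta\in\cC([0,T];B^{-1}_{\infty,1})\cap L^1_T(B^1_{\infty,1})$. We have found a global solution in the class \eqref{eq:class}.

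\subsubsection*{Fifth step.}
Let $(\theta,u)$ and $(\tilde\theta,\tilde u)$ be two solutions in the class \eqref{eq:class} with the same data. We work on $[0,T]$, and constants may now depend on the norms of both solutions on that interval. By \eqref{eq:GN}, $u$ and $\tilde u$ are bounded. The differences $\dt:=\tilde\theta-\theta$, $\du:=\tilde u-u$ and $\dom:=\tilde\omega-\omega$ satisfy
\begin{equation}\label{eq:diff}
\begin{cases}
\partial_t\dt+\tilde u\cdot\nabla\dt-\kappa\Delta\dt=-\du\cdot\nabla\theta,\\
\partial_t\du=\cP\bigl(\dt\,e_2-\tilde\omega\,\du^\perp-\dom\,u^\perp\bigr).
\end{cases}
\end{equation}
We have $\dt\in L^2_T(H^1)$, $\partial_t\dt\in L^2_T(H^{-1})$ and $\du\in\cC^{0,1}([0,T];L^2)$. So $Y:=\|\dt\|_{L^2}^2+\|\du\|_{L^2}^2$ is absolutely continuous, and we may test \eqref{eq:diff} against $(\dt,\du)$. Since $\du^\perp\cdot\du=0$, this gives
\begin{equation}\label{eq:Y}
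Y'\leq\bigl(1+\|\nabla\theta\|_{L^\infty}\bigr)Y+2\Bigl|\int\dom\;u^\perp\cdot\du\,dx\Bigr|.
\end{equation}
For $0<\lambda\leq e^{-1}$, write $u=\ell+h$ with $\ell:=e^{\lambda\Delta}u$. By Lemma~\ref{l:split},
\begin{equation}\label{eq:lh}
\|\nabla\ell\|_{L^\infty}\leq K|\log\lambda|,\qquad\|h\|_{L^\infty}\leq K\lambda^{\frac12},\qquad\|h\|_{L^2}\leq K.
\end{equation}
If $w$ is divergence-free and belongs to every $H^k$, then \eqref{eq:rot} and an integration by parts yield
$$
\int(\curl w)\,\ell^\perp\cdot w\,dx=\int(w\cdot\nabla\ell)\cdot w\,dx.
$$
Take $w=e^{\varepsilon\Delta}\du$ and let $\varepsilon\to0$. Then $w\to\du$ in $L^2$ and $\curl w\to\dom$ weakly-$*$ in $L^\infty$, so the identity holds for $w=\du$. Hence
$$
\Bigl|\int\dom\;\ell^\perp\cdot\du\,dx\Bigr|\leq K|\log\lambda|\,Y.
$$
For the remaining part, H\"older's inequality gives
$$
\Bigl|\int\dom\;h^\perp\cdot\du\,dx\Bigr|\leq\|\dom\|_{L^r}\|h\|_{L^2}^{1-\frac2r}\|h\|_{L^\infty}^{\frac2r}\|\du\|_{L^2}\leq K\lambda^{\frac1r}Y^{\frac12}.
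$$
Thus \eqref{eq:Y} becomes
$$
Y'\leq\bigl(\|\nabla\theta\|_{L^\infty}+K|\log\lambda|\bigr)Y+K\lambda^{\frac2r},
$$
with a constant $K$ independent of $\lambda$, which we now fix. If $Y(t_0)=0$, then Gronwall's lemma gives
$$
Y(t)\leq KT\exp\bigl(\|\nabla\theta\|_{L^1_T(L^\infty)}\bigr)\,\lambda^{\frac2r-K(t-t_0)}\qquad(t_0\leq t\leq T).
$$
Letting $\lambda\to0$, we find that $Y(t)=0$ as long as $t-t_0\leq1/(rK)$. Starting from $t_0=0$, finitely many such steps cover $[0,T]$. Theorem~\ref{th:1} is proved. \qed

\section{A global result for merely bounded vorticity}\label{s:2}

The finiteness of $r$ was used only in the fifth step, to bound the term containing $h$. It can be dispensed with if the two solutions are compared in $L^4$. For this we need one more classical fact: $\cP$ is bounded on $L^4$, as the Riesz transforms are \cite[Chap.~II]{Stein}. For the Euler equations, well-posedness with bounded velocity and vorticity goes back to P.~Serfati \cite{Serfati}.

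\begin{theorem}\label{th:2}
Theorem~\ref{th:1} also holds for $r=\infty$.
\end{theorem}

\begin{proof}
The first four steps apply unchanged and give existence. For uniqueness, we keep the notation of the fifth step. The field $\du$ is bounded and continuous in time with values in $L^2$, so it belongs to $\cC([0,T];L^4)$. The function $\dt$ solves a heat equation with zero datum and source in $L^2_T(L^2)$. By Plancherel's theorem, $\dt\in\cC([0,T];H^1)\cap L^2_T(H^2)$ and $\partial_t\dt\in L^2_T(L^2)$. We may therefore test its equation against $(\dt)^3$, and get for $t\geq t_0$
\begin{equation}\label{eq:L4theta}
\|\dt(t)\|_{L^4}\leq\|\dt(t_0)\|_{L^4}+\int_{t_0}^t\|\nabla\theta\|_{L^\infty}\|\du\|_{L^4}\,d\tau.
\end{equation}

Put $w:=\du$. By \eqref{eq:rot}, the following identity holds in $H^{-1}$:
$$
\dom\,\ell^\perp=(\ell\cdot\nabla w-w\cdot\nabla\ell)+\Bigl(w\cdot\nabla\ell+\sum_jw_j\nabla\ell_j\Bigr)-\nabla(\ell\cdot w).
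$$
The Fourier multiplier $\cP$ leaves the first term unchanged, since it is divergence-free, and annihilates the last one. Hence \eqref{eq:diff} gives $\partial_tw+\ell\cdot\nabla w=F$ with
$$
F:=w\cdot\nabla\ell+\cP\Bigl(\dt\,e_2-\tilde\omega\,w^\perp-\dom\,h^\perp-w\cdot\nabla\ell-\sum_jw_j\nabla\ell_j\Bigr).
$$
By \eqref{eq:lh}, we have $\|h\|_{L^4}\leq K\lambda^{1/4}$. So $Z:=\|\dt\|_{L^4}+\|w\|_{L^4}$ satisfies
$$
\|F\|_{L^4}\leq K\bigl(|\log\lambda|\,Z+\lambda^{\frac14}\bigr).
$$
The field $\ell$ is divergence-free and belongs to $\cC([0,T];H^k)$ for all $k$. Thus solutions of $\partial_t\phi+\ell\cdot\nabla\phi=0$ with $\phi(t)\in\cC_c^\infty$ are $\cC^1$, have compact support in space and conserve the $L^{4/3}$ norm. Testing the equation for $w$ against them yields
$$
\|w(t)\|_{L^4}\leq\|w(t_0)\|_{L^4}+\int_{t_0}^t\|F\|_{L^4}\,d\tau.
$$
Add this to \eqref{eq:L4theta}. If $Z(t_0)=0$, then Gronwall's lemma gives
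$$
Z(t)\leq KT\exp\bigl(\|\nabla\theta\|_{L^1_T(L^\infty)}\bigr)\,\lambda^{\frac14-K(t-t_0)}.
$$
Letting $\lambda\to0$ shows that $Z(t)=0$ as long as $t-t_0\leq1/(8K)$. Hence $Z\equiv0$ on $[0,T]$ after finitely many steps.
\end{proof}

\section{Further results and concluding remarks}\label{s:3}

\subsection{Growth of the vorticity}
The Gronwall argument of \cite{DP} bounds $\|\omega(t)\|_{L^\infty}$ by the exponential of a polynomial in $t$. The third step above gives a polynomial bound. Indeed, let $K_0$ denote constants that depend only on $\kappa$ and the data. The bound on $u$ in \eqref{eq:interp} costs a factor $(1+t)^{1/2}$, H\"older's inequality in time costs $t^{1/3}$, and Lemma~\ref{l:heat} costs $1+t$. Hence $A\leq K_0(1+t)^{11/6}A^{5/6}$, and in the limit $\nu\to0$,
$$
\|\omega(t)\|_{L^\infty}\leq K_0(1+t)^{11}.
$$
We have not tried to optimize the exponent.

\subsection{The B\'enard system}
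The B\'enard system, also considered in \cite{DP}, is obtained by putting $u_2$ on the right-hand side of the temperature equation. Theorem~\ref{th:1} holds for it as well, with the following changes in the proof. In Lemma~\ref{l:local}, the new term is linear, and $\theta$ still remains bounded on finite time intervals as long as $u$ does. The bounds \eqref{eq:energy} are replaced by
$$
\|(\theta,u)(t)\|_{L^2}^2+2\kappa\|\nabla\theta\|_{L^2_t(L^2)}^2\leq e^{2t}\|(\theta_0,u_0)\|_{L^2}^2.
$$
In the third step, the new source satisfies $\|u_2\|_{L^3}\leq\|u\|_{L^2}^{2/3}\|u\|_{L^\infty}^{1/3}\leq KA^{1/6}$, so \eqref{eq:key} is unchanged. This source passes to the weak limit in the fourth step, and it adds one more term $Y$ to the right-hand side of \eqref{eq:Y}.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:heat}]
We use the Bernstein inequalities, which follow from Young's inequality and scaling (see \cite[Section~2.1]{BCD}):
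$$
\begin{gathered}
\|\dq g\|_{L^\infty}\leq C2^{\frac{2q}3}\|g\|_{L^3},\qquad
\|\nabla^k\dq g\|_{L^\infty}\leq C_k2^{kq}\|\dq g\|_{L^\infty}\qquad(q\geq-1),\\
\|\Delta^{-2}\dq g\|_{L^\infty}\leq C2^{-4q}\|\dq g\|_{L^\infty}\qquad(q\geq0).
\end{gathered}
$$
The first one shows that $L^3\hookrightarrow B^{-1}_{\infty,1}$. The second one shows that $e^{t\Delta}\dq g\to\dq g$ uniformly as $t\to0$. By dominated convergence in $q$, the heat semigroup is thus strongly continuous on $B^{-1}_{\infty,1}$, and $\theta\in\cC([0,T];B^{-1}_{\infty,1})$.

The third inequality, combined with \eqref{eq:kernel} for $k=4$ and $p=\infty$, gives
$$
\|e^{\kappa t\Delta}\dq g\|_{L^\infty}\leq C\min\bigl(1,(4^q\kappa t)^{-2}\bigr)\|\dq g\|_{L^\infty}\qquad(q\geq0).
$$
The integral of this minimum over $t>0$ is $2\kappa^{-1}4^{-q}$. Multiplying by $2^q$, summing, and bounding the block $q=-1$ by its initial value, we get
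$$
\int_0^T\|e^{\kappa t\Delta}g\|_{B^1_{\infty,1}}\,dt\leq C(\kappa^{-1}+T)\|g\|_{B^{-1}_{\infty,1}}.
$$
It remains to apply this to $g=\theta_0$ and to $g=f(\tau)$, and to use Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:split}]
As $\Div v=0$, we have $\Delta v=\nabla^\perp\omega$, whence $\partial_se^{s\Delta}v=\nabla^\perp e^{s\Delta}\omega$. By \eqref{eq:kernel},
$$
\|\partial_se^{s\Delta}v\|_{L^\infty}\leq Cs^{-\frac12}\|\omega\|_{L^\infty},\qquad
\|\partial_s\nabla e^{s\Delta}v\|_{L^\infty}\leq Cs^{-1}\|\omega\|_{L^\infty}.
$$
Integrating the first bound over $(0,\lambda)$ gives \eqref{eq:high}. Integrating the second one over $(\lambda,1)$ gives \eqref{eq:low}, since $\|\nabla e^\Delta v\|_{L^\infty}\leq C\|v\|_{L^2}$. Finally, \eqref{eq:kernel} and \eqref{eq:high} imply $\|v\|_{L^\infty}\leq C(\lambda^{-1/2}\|v\|_{L^2}+\lambda^{1/2}\|\omega\|_{L^\infty})$, and \eqref{eq:GN} follows by optimizing in $\lambda$.
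\end{proof}

\begin{proof}[Proof of Lemma \ref{l:local}]
Constants may depend on $\kappa$, $\nu$ and $k$. We look for $U=(\theta,u)$ such that
\begin{align*}
\theta(t)&=e^{\kappa t\Delta}\theta(0)-\int_0^te^{\kappa(t-\tau)\Delta}\Div(\theta u)\,d\tau,\\
u(t)&=e^{\nu t\Delta}u(0)+\int_0^te^{\nu(t-\tau)\Delta}\cP\bigl(\theta e_2-\Div(u\otimes u)\bigr)\,d\tau.
\end{align*}
Let $k\geq2$ be an integer. We have $\|\nabla e^{t\Delta}g\|_{H^k}\leq Ct^{-1/2}\|g\|_{H^k}$, $H^k\hookrightarrow L^\infty$ and (see \cite[Lemma~3.4]{MB})
$$
\|fg\|_{H^k}\leq C\bigl(\|f\|_{L^\infty}\|g\|_{H^k}+\|g\|_{L^\infty}\|f\|_{H^k}\bigr).
$$
The contraction principle thus gives a unique maximal solution in $\cC([0,T_k);H^k)$, whose $H^k$ norm is unbounded if $T_k<\infty$. The same inequalities yield
$$
\|U(t)\|_{H^k}\leq\|U(0)\|_{H^k}+C\int_0^t\bigl(1+(t-\tau)^{-\frac12}\|U(\tau)\|_{L^\infty}\bigr)\|U(\tau)\|_{H^k}\,d\tau.
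$$
Suppose that $\|U\|_{L^\infty}\leq M$ on $[0,T_k)$. Choose $\Lambda$ such that $C\int_0^\infty(1+Ms^{-1/2})e^{-\Lambda s}\,ds\leq\frac12$. Multiplying by $e^{-\Lambda t}$ and taking the supremum over compact time intervals, we get $\|U(t)\|_{H^k}\leq2e^{\Lambda t}\|U(0)\|_{H^k}$, so that $T_k=\infty$.

Hence $\|U\|_{L^\infty}$ is unbounded whenever $T_k$ is finite. As $H^2\hookrightarrow L^\infty$, it follows that all the $T_k$ are equal to $T^*:=T_2$. The equations then give the $\cC^1$ regularity in time. Lastly, $\|\theta(t)\|_{L^\infty}\leq\|\theta(0)\|_{L^\infty}$ by the computation that led to \eqref{eq:vort}. So if $T^*<\infty$, it is $\|u\|_{L^\infty}$ that is unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

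\bibitem{Chae} D. Chae, Global regularity for the 2D Boussinesq equations with partial viscosity terms, \emph{Adv. Math.} 203 (2006), 497--513.

\bibitem{CK} E. Cozzi and J. P. Kelliher, Vanishing viscosity in the plane for vorticity in borderline spaces of Besov type, \emph{J. Differential Equations} 235 (2007), 647--657.

\bibitem{CS} G. Crippa and G. Stefani, An elementary proof of existence and uniqueness for the Euler flow in localized Yudovich spaces, arXiv:2110.15648.

\bibitem{DP} R. Danchin and M. Paicu, Global well-posedness issues for the inviscid Boussinesq system with Yudovich's type data, \emph{Comm. Math. Phys.} 290 (2009), 1--14; arXiv:0806.4081.

\bibitem{HK} T. Hmidi and S. Keraani, On the global well-posedness of the Boussinesq system with zero viscosity, \emph{Indiana Univ. Math. J.} 58 (2009), 1591--1618; arXiv:0711.3198.

\bibitem{Huang} A. Huang, The 2D Euler--Boussinesq equations in planar polygonal domains with Yudovich's type data, arXiv:1405.2631.

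\bibitem{Li} S. Li, Inviscid limit for Yudovich solution to heat conductive Boussinesq equation on two-dimensional periodic domain, arXiv:2603.12742.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Serfati} P. Serfati, Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et \'equation d'Euler, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 320 (1995), 555--558.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Vishik} M. Vishik, Incompressible flows of an ideal fluid with vorticity in borderline spaces of Besov type, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 32 (1999), 769--812.

\bibitem{Yudo} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

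\bibitem{ZL} D. Zhou and Z. Li, Global well-posedness for the 2D Boussinesq equations with zero viscosity, arXiv:1603.08301.

\end{thebibliography}

\end{document}
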